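# Murphy's law for universal deformation rings of finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be algebraic over $\mathbb F_p$. Let $R$ be a complete Noetherian local ring with residue field $k$ whose generic fibre $R[1/p]$ is zero or $W(k)[1/p]$. We prove that $R$ is the universal deformation ring of a representation of a finite group if and only if $R$ can be defined by polynomial equations. The group can be taken solvable, and the representation can be taken to have only scalar endomorphisms and dimension depending only on $p$. We also give a new obstruction for larger generic fibres. Finally, we determine the power series left unknown in the main theorem of Bleher's *Large universal deformation rings*.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$, and let $K=W[1/p]$. Let $\hat{\mathcal C}$ be the category of complete Noetherian local $W$-algebras with residue field $k$. For a finite group $G$ and a finite-dimensional $kG$-module $V$, write $R(G,V)$ for the versal deformation ring [Ma]. It is universal if $\operatorname{End}_{kG}(V)=k$, or if the stable endomorphism ring of $V$ is $k$ [BC].

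### Previous results

Bleher [Bl, Theorem 1] considered $p=2$ and the double covers $G$ of simple groups with dihedral Sylow $2$-subgroups. She constructed modules $V$ with stable endomorphism ring $k$ and
$$R(G,V)\cong W[[t]]/(2f_V(t)),$$
where $f_V$ is an undetermined power series. For odd $p$ she realized $\mathbb Z_p[[t]]/(pt)$. For $p\ge5$, examples with $R/pR\cong k[[t]]$ are due to de Smit and Rainone; see [Bl] and [EM, §1]. Bleher, Chinburg and de Smit [BCdS] realized $W[[t]]/(p^nt,t^2)$.

For finite $k$, Dorobisz [D1] and Eardley–Manoharmayum [EM] realized every $R\in\hat{\mathcal C}$ using the *profinite* group $\mathrm{SL}_n(R)$. This group is finite only when $R$ is finite. Iorga [Io] realized the local rings that surject onto $\mathbb Z_5$ or $\mathbb Z_7$ with finite kernel as unramified Galois deformation rings.

For finite $k$, Dorobisz [D2] introduced the class $\mathfrak U$ of universal deformation rings of representations of finite groups, and the class $\mathfrak Q$ of their quotients. He proved that $R[1/p]$ is finite étale over $K$ for $R\in\mathfrak U$. Among other things, he asked:

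- Which rings whose torsion-free quotient is $W$ lie in $\mathfrak U$?
- Is $\mathfrak Q$ larger than $\mathfrak U$?
- Which of $W[[X]]/(p^rX)$, $W[p^{1/r}]$ and $W[X]/(X^2-p^rX)$ lie in $\mathfrak U$ or $\mathfrak Q$?

Lara's preprint [La] concerns $W[X]/(X^2-pX)$ as a quotient. I know of no earlier general realization theorem for finite groups in which $R/pR$ has positive dimension.

### New results

**Theorem A.** *Let $k_0\subseteq k$ be a finite field, let $N\geq1$, and let $f_1,\dots,f_m\in W(k_0)[X_1,\dots,X_r]$. Let $R$ be either*

(a) *$W[[X_1,\dots,X_r]]/(p^N,f_1,\dots,f_m)$, where $p$ divides each $f_i(0)$; or*

(b) *$W[[X_1,\dots,X_r]]/(p^NX_1,\dots,p^NX_r,f_1,\dots,f_m)$, where each $f_i(0)=0$.*

*Then $R\cong R(G,V)$ for a finite solvable group $G$ and a $kG$-module $V$ with $\operatorname{End}_{kG}(V)=k$. One can take $\dim V=3(p-1)^2$ for $p\ge5$, $\dim V=60$ for $p=3$, and $\dim V=588$ for $p=2$.*

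Thus the ring $k[[t]]$ in [Bl] can be replaced, for every $p$, by any algebraic singularity defined over a finite field. This is a "Murphy's law" in the sense of Vakil [Va], with the ring itself prescribed. Unless $R=W$, the module $V$ is not projective, so its stable endomorphism ring is also $k$.

Theorem A is sharp. Call $R\in\hat{\mathcal C}$ *algebraizable* if it is the quotient of some $W[[X_1,\dots,X_r]]$ by an ideal generated by polynomials.

**Theorem B.** *Let $k$ be algebraic over $\mathbb F_p$, and let $R\in\hat{\mathcal C}$ satisfy $\dim_KR[1/p]\le1$. The following are equivalent.*

1. *$R$ is the versal deformation ring of a representation of a finite group.*
2. *$R$ is algebraizable.*
3. *$R$ is the universal deformation ring of a module with endomorphism ring $k$ for a finite solvable group.*

In particular, this solves the inverse problem for finite groups for all such rings of nonzero characteristic. For larger generic fibres there is an obstruction beyond the one in [D2].

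**Theorem C.** *Let $k$ be finite, and let $R$ be a quotient of the universal deformation ring of a representation of a finite group of exponent $m$. Then $R[1/p]$ is a finite product of subfields of $K(\mu_m)$.*

**Corollary.** *Let $k$ be finite.*

1. *A ring whose torsion-free quotient is $W$ lies in $\mathfrak U$ if and only if it is algebraizable. In particular, $W[[X]]/(p^rX)\in\mathfrak U$ for all $r\ge1$.*
2. *$W[p^{1/r}]\notin\mathfrak Q$ unless $r\mid p-1$ or $p=r=2$.*
3. *$\mathfrak Q\ne\mathfrak U$.*

Finally, we compute Bleher's rings exactly.

**Theorem D.** *Let $k$ be algebraically closed of characteristic $2$. Let $G$ be the nontrivial double cover of a simple group with dihedral Sylow $2$-subgroups of order $2^d\geq 4$. Let $V$ be the module constructed in [Bl, Theorem 1]. Then*
$$R(G,V)\cong\begin{cases}(W/2^dW)[[t]]&\text{if }G=\mathrm{SL}_2(q),\ q\equiv1 \pmod 4,\\ (W/4W)[[t]]&\text{if }G=\mathrm{SL}_2(q),\ q\equiv3\pmod 4,\text{ or }G=\tilde A_7.\end{cases}$$

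We do not classify the rings in $\mathfrak U$ with $\dim_KR[1/p]\ge2$.

The use of Steinberg relations to recover multiplication from a group comes from [D1, EM]. For odd $p$, the affine-group module in Lemma 1 is the one in [Bl, Proposition 2]. Encoding polynomial equations by products of nilpotent operators is familiar from quiver representations, for example from [HZ].

**Conventions.** Lifts over $S\in\hat{\mathcal C}$ are *equivalent* if they are conjugate under $1+M_n(\mathfrak m_S)$. We use two standard facts. If $\operatorname{Ext}^1_{kG}(V,V)=0$, any two lifts over $S$ are equivalent. If $\operatorname{End}_{kG}(V)=k$, the centralizer of any lift consists of scalars.

## 2. Proof of Theorem A

Put $W_0=W(k_0)$. We place generators of $R$ in nilpotent matrix entries. They then generate a finite group, which still records the equations of $R$.

### 2.1. Normalizing the equations

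After changing $r$, there are elements $x_1,\dots,x_r\in R$ killed by $p^N$, and a finite set $\mathcal F\subset W_0[X_1,\dots,X_r]$ of polynomials **of degree at most two with zero constant term**, with the following property:

> $(*)$ For every $S\in\hat{\mathcal C}$, the map $\psi\mapsto(\psi(x_j))_j$ is a bijection from $\operatorname{Hom}(R,S)$ to the set of zeros of $\mathcal F$ in $S^r$ having the same residues as $(x_j)_j$.

In case (b), start with the given generators and equations. In case (a), adjoin $x_0=1$ and use the equations $X_0^2-X_0$, $X_0f_i$ and $p^NX_j$ for $j\ge0$. This works because the only idempotent of $S$ with residue $1$ is $1$. In both cases, lower the degrees by repeatedly adjoining a variable $Y$ and an equation $Y-X_iX_j$.

### 2.2. A rigid representation

We number rows and columns from $0$ and write $E_{ab}$ for the matrix units.

**Lemma 1.** *Let $n=(p-1)^2$, $20$ or $147$ according as $p\ge5$, $p=3$ or $p=2$. There is a finite solvable group $H\subset\mathrm{GL}_n(W_0)$, with $\mathbb Z_p$-span $\Lambda\subset M_n(W_0)$ and natural module $M=k^n$, having the following properties.*

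(a) *$\operatorname{End}_{kH}(M)=k$, $\operatorname{Ext}^1_{kH}(M,M)=0$ and $\operatorname{Hom}(H,k)=0$.*

(b) *$\Lambda$ contains the scalars $W_0$ and the matrices $E_{00},E_{11},E_{22},E_{10},E_{21}$. The two-sided ideal $\mathfrak u$ generated by $E_{10}$ and $E_{21}$ is nilpotent modulo $p\Lambda$.*

(c) *$H$ has a normal $p'$-subgroup $Z$, and there are $c_z\in\mathbb Z_p$, such that in $\Lambda$*
$$\sum_{z\in Z}z=0,\qquad\sum_{z\in Z}c_zz=1,\qquad\sum_{z\in Z}c_zz^{-1}=0.$$

*Proof.* For odd $p$, let $P=\mathbb F_p$ and $T=\mathbb F_p^\times$. For $p=2$, let $P=\mathbb F_8$ and $T=\mathbb F_8^\times\rtimes\operatorname{Gal}(\mathbb F_8/\mathbb F_2)$. Put $B=P\rtimes T$. Since $T$ is a $p'$-group and $[P,T]=P$, we have $\operatorname{Hom}(B,k)=0$.

The group $B$ acts on the set $P$ by affine maps. Let $L$ be the quotient of the permutation lattice $\mathbb Z_p[P]$ by the span of the sum of its basis vectors. Put $\bar L=L\otimes k$.

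The module $k[P]=\operatorname{Ind}_T^Bk$ is projective, so $\bar L=\Omega^{-1}k$. Hence
$$\operatorname{Ext}^1_{kB}(\bar L,\bar L)=\operatorname{Ext}^1_{kB}(k,k)=0.$$
As a $T$-module, $L\cong\mathbb Z_p[P\setminus\{0\}]$. Thus $\bar L^T$ is one-dimensional. It is spanned by the image of the basis vector $[0]$, which generates $\bar L$. Therefore $\operatorname{End}_{kB}(\bar L)=k$.

As an $\mathbb F_pT$-module, $L/pL$ is a sum of distinct absolutely irreducible modules. For odd $p$ these are the characters of $\mathbb F_p^\times$. For $p=2$ they are the three factors of $\mathbb F_2[C_7]=\mathbb F_2\times\mathbb F_8\times\mathbb F_8$. Since $p\nmid|T|$, the lattice $L$ has a basis for which the image of $\mathbb Z_pT$ contains all diagonal matrix units.

Let $\mathfrak n$ be the ideal of the image of $\mathbb Z_pB$ generated by the elements $h-1$ with $h\in P$. It is nilpotent modulo $p$, because $P$ is a normal $p$-subgroup. As $P$ acts nontrivially on $\bar L$, some $h-1$ has a unit entry. Multiplying by diagonal matrix units shows that $\mathfrak n$ contains a matrix unit, sending a basis vector $v$ to a basis vector $v'$. Nilpotence modulo $p$ gives $v\ne v'$.

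Next choose a $p'$-group $Z$ with an absolutely irreducible $\mathbb F_p$-representation that is not self-dual:

- for $p\ge5$, take $\mathbb F_p^\times$ acting on $\mathbb F_p$;
- for $p=3$, take $\mu_{11}\rtimes\operatorname{Gal}(\mathbb F_{243}/\mathbb F_3)$ acting on $\mathbb F_{243}$;
- for $p=2$, take $\mu_7\rtimes\operatorname{Gal}(\mathbb F_8/\mathbb F_2)$ acting on $\mathbb F_8$.

In the last two cases, the eigencharacters of the cyclic normal subgroup are distinct and are permuted transitively. They are not closed under inversion, since $-1$ is not a power of $3$ modulo $11$ or of $2$ modulo $7$.

Let $\Sigma$ be the lift of this representation to $\mathbb Z_p$. Let $H$ be the image of $k_0^\times\times Z\times B\times B$ acting on
$$W_0\otimes\Sigma\otimes L\otimes L,$$
where $k_0^\times$ acts by Teichmüller scalars.

The Künneth formula gives (a) for the product group, and hence for its image $H$. For (b), note that $Z$ spans $\operatorname{End}(\Sigma)$ and that the Teichmüller scalars span $W_0$. Fix a basis vector $w$ of $\Sigma$, and begin the tensor basis with
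$$w\otimes v\otimes v,\qquad w\otimes v'\otimes v,\qquad w\otimes v'\otimes v'.$$
The five required matrices are tensor products of matrix units already obtained. Moreover, $E_{10}$ and $E_{21}$ lie in the ideal generated by the two copies of $\mathfrak n$, which is nilpotent modulo $p$.

For (c), let $\sum c_zz$ be the central idempotent of $\mathbb Z_pZ$ belonging to $\Sigma$. Then $\sum c_zz^{-1}$ is the idempotent belonging to the dual of $\Sigma$, so it acts as zero. Also $\sum z$ acts as zero, because $\Sigma$ is nontrivial and irreducible. ∎

Let $(\Pi,\ell)=(S_3,3)$ for odd $p$, and $(\Pi,\ell)=(A_4,4)$ for $p=2$. Then $\Pi$ is solvable and $2$-transitive on $\ell$ points, and its point stabilizer $\Pi_1$ is a $p'$-group. Put
$$G_1=H^\ell\rtimes\Pi\subset\mathrm{GL}_{\ell n}(W_0),\qquad V=M_1\oplus\dots\oplus M_\ell,$$
where the $i$-th copy of $H$ acts on $M_i=M$ and acts trivially on the other summands.

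**Lemma 2.** *$\operatorname{End}_{kG_1}(V)=k$ and $\operatorname{Ext}^1_{kG_1}(V,V)=0$.*

*Proof.* For $i\ne j$, the $i$-th copy of $Z$ is a normal $p'$-subgroup of $H^\ell$ with no fixed vectors on $\operatorname{Hom}_k(M_j,M_i)$. So this module has no $H^\ell$-cohomology. Lemma 1(a) and the Künneth formula now give
$$H^0(H^\ell,\operatorname{End}_kV)=k^\ell,\qquad H^1(H^\ell,\operatorname{End}_kV)=0,$$
where $k^\ell$ is the permutation module of $\Pi$. We have $H^0(\Pi,k^\ell)=k$ and $H^1(\Pi,k^\ell)=\operatorname{Hom}(\Pi_1,k)=0$. Inflation–restriction finishes the proof. ∎

### 2.3. The group

Define
$$J=\sum_m m(x_1,\dots,x_r)\,\mathfrak u^{\deg m}\subset M_n(R),$$
where $m$ runs over the nonconstant monomials. This is a $\Lambda$-bimodule closed under multiplication. As a non-unital ring, it is generated by the elements $\lambda\,x_jE_{10}\,\lambda'$ and $\lambda\,x_jE_{21}\,\lambda'$ with $\lambda,\lambda'\in\Lambda$.

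Each summand of $J$ is a finitely generated $\mathbb Z_p$-module killed by $p^N$. The summands of large degree vanish, since $\mathfrak u^c\subset p^N\Lambda$ for large $c$. So **$J$ is finite and nilpotent**.

For $i\ne j$, let $e_{ij}(a)$ be the block elementary matrix with the $n\times n$ matrix $a$ in position $(i,j)$. Let $G\subset\mathrm{GL}_{\ell n}(R)$ be generated by the image of $G_1$ and all $e_{ij}(a)$ with $a\in J$.

These elementary matrices lie in the finite $p$-group $1+M_\ell(J)$, which $G_1$ normalizes. Hence $G$ is finite and solvable. Reduction modulo $\mathfrak m_R$ makes $V$ a $kG$-module of the stated dimension, and $\operatorname{End}_{kG}(V)=k$ by Lemma 2.

Call a lift $\rho:G\to\mathrm{GL}_{\ell n}(S)$ of $V$ *normalized* if its pullback to $G_1$ is the representation induced by $W_0\to S$. By Lemma 2 and the two standard facts, each equivalence class contains exactly one normalized lift. The inclusion $\rho_R:G\to\mathrm{GL}_{\ell n}(R)$ is normalized.

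**Lemma 3.** *If $\rho$ is a normalized lift over $S$, there is a multiplicative $\Lambda$-bimodule map $\phi:J\to M_n(S)$ such that $\rho(e_{ij}(a))=e_{ij}(\phi(a))$ for all $i\ne j$ and $a\in J$.*

*Proof.* We begin with an observation. A homomorphism $\chi$ from $(J,+)$ to any group is trivial if it is invariant under left multiplication by $Z$, or under right multiplication by $Z$. Indeed, $\sum z=0$ gives $\chi(a)^{|Z|}=1$, while $\chi(a)$ has $p$-power order.

Put $\theta(a)=\rho(e_{12}(a))$. For $z\in Z$, let $z_i$ be the corresponding element of the $i$-th copy of $H$. Then
$$z_1\theta(a)z_1^{-1}=\theta(za),\qquad z_2\theta(a)z_2^{-1}=\theta(az^{-1}).\tag{1}$$
For $i>2$, the matrix $\theta(a)$ commutes with every $z_i$. It therefore commutes with $1-|Z|^{-1}\sum_z z_i$, which is the projection onto the $i$-th summand. So $\theta(a)$ is block diagonal, with one block for each $i>2$ and a block
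$$\begin{pmatrix}\alpha(a)&\beta(a)\\ \gamma(a)&\delta(a)\end{pmatrix}$$
for the first two summands. The blocks with $i>2$ are identity matrices, by (1) and the observation.

Let $\mathfrak a$ be the ideal of $S$ generated by the entries of all $\alpha(a)-1$, $\gamma(a)$ and $\delta(a)-1$. Since $\rho$ lifts $V$, we have $\mathfrak a\subset\mathfrak m_S$. Work modulo $\mathfrak m_S\mathfrak a$. Then
$$\gamma(a+b)=\gamma(a)\alpha(b)+\delta(a)\gamma(b)\equiv\gamma(a)+\gamma(b).$$
An additive map from a finite abelian $p$-group to a $\mathbb Z_p$-module is $\mathbb Z_p$-linear. Also $\gamma(za)=\gamma(a)z^{-1}$ by (1). Lemma 1(c) gives
$$\gamma(a)=\gamma\Big(\sum c_zza\Big)\equiv\gamma(a)\sum c_zz^{-1}=0.$$
Consequently $\alpha$ and $\delta$ are group homomorphisms modulo $\mathfrak m_S\mathfrak a$. By (1), $\alpha(az^{-1})=\alpha(a)$ and $\delta(za)=\delta(a)$. The observation gives $\alpha\equiv\delta\equiv1$.

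Thus $\mathfrak a=\mathfrak m_S\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma. So $\theta(a)=e_{12}(\phi(a))$ with $\phi=\beta$ additive.

Conjugation by the $2$-transitive group $\Pi$ gives the same formula for every pair $(i,j)$. Conjugation by $H^\ell$ gives $\phi(hah')=h\phi(a)h'$ for $h,h'\in H$, so $\phi$ is a $\Lambda$-bimodule map. Finally, the relation $[e_{12}(a),e_{23}(b)]=e_{13}(ab)$ gives $\phi(ab)=\phi(a)\phi(b)$. ∎

### 2.4. Recovering the equations

Let $\rho$ and $\phi$ be as in Lemma 3. Since $E_{00},E_{11},E_{22}\in\Lambda$, there are $s_j,s_j'\in S$ with
$$\phi(x_jE_{10})=s_jE_{10},\qquad\phi(x_jE_{21})=s_j'E_{21}.$$
Applying $\phi$ to $E_{21}(x_jE_{10})=(x_jE_{21})E_{10}$ gives $s_j=s_j'$. Hence
$$\phi(x_jE_{20})=s_jE_{20},\qquad\phi(x_ix_jE_{20})=\phi(x_iE_{21})\phi(x_jE_{10})=s_is_jE_{20}.$$
The map $\phi$ is $W_0$-linear, and each $F\in\mathcal F$ has only linear and quadratic terms. Therefore
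$$F(s)E_{20}=\phi(F(x)E_{20})=0.$$

The elements $s_j$ and $x_j$ have the same residue, because $\rho$ lifts $V$. By $(*)$ there is a morphism $\psi:R\to S$ with $\psi(x_j)=s_j$. Applied entrywise, $\psi$ agrees with $\phi$ on the generators of $J$, and hence on $J$. So $\rho=\psi\circ\rho_R$.

The morphism $\psi$ is unique, since each $x_j$ is an entry of an element of $G$. Thus $R$ represents the deformation functor of $V$. ∎

## 3. Necessary conditions and classification

### Proof of Theorem B

The implication (3)⇒(1) is clear.

**(1)⇒(2).** We use the usual slice argument. Let $\bar\rho:G\to\mathrm{GL}_n(k)$ be given. The scheme of homomorphisms $G\to\mathrm{GL}_n$ is affine of finite type over $W$, with the matrix entries as coordinates. Its relative tangent space at $\bar\rho$ is the space $Z^1$ of cocycles.

Choose coordinates whose differentials restrict to a basis of the dual of the coboundary space $B^1$. Let $Y$ be the closed subscheme on which these coordinates equal the Teichmüller lifts of their values at $\bar\rho$. The completed local ring $A$ of $Y$ at $\bar\rho$ is algebraizable.

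The tangent space of $Y$ is a complement to $B^1$ in $Z^1$. So the map from $\operatorname{Hom}(A,-)$ to the deformation functor is bijective on tangent spaces.

This map is also smooth. Let $S'\to S$ be a small extension with kernel $I$, and let $\rho'$ be a lift over $S'$ whose reduction is equivalent to a given point of $Y(S)$. After conjugating, we may assume that the reduction equals that point. By the choice of coordinates, a further conjugation by an element of $1+M_n(I)$ moves $\rho'$ into $Y(S')$. Thus $A$ is the versal deformation ring.

**(2)⇒(3).** Write $R=W[[X_1,\dots,X_r]]/(f_1,\dots,f_m)$ with the $f_i$ polynomials. Since $k$ is algebraic over $\mathbb F_p$, any finite subset of $W/p^N$ lies in $W(k_0)/p^N$ for some finite field $k_0$.

If $R[1/p]=0$, then $p^NR=0$ for some $N$. Changing coefficients by multiples of $p^N$ puts $R$ in form (a) of Theorem A.

If $R[1/p]=K$, the image of $R$ in $K$ is $W$. After translating the variables by elements of $pW$, we may assume that $R\to W$ sends each $X_j$ to $0$. Then $f_i(0)=0$. The kernel of $R\to W$ is torsion, so some $p^N$ kills all the $X_j$ in $R$. Changing nonconstant coefficients by multiples of $p^N$ puts $R$ in form (b). ∎

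### Proof of Theorem C

We may assume that $R=R(G,V)$ is universal. By [D2], $R/(p\text{-power torsion})$ is reduced and finite over $W$. So it suffices to show that $\sigma\alpha=\alpha$ for every $W$-algebra map $\alpha:R\to\bar K$ and every $\sigma\in\operatorname{Gal}(\bar K/K(\mu_m))$.

Let $O$ be the ring of integers of a finite Galois extension of $K$ containing $\alpha(R)$, with uniformizer $\pi$. Both $\alpha$ and $\sigma\alpha$ take values in $O'=W+\pi O\in\hat{\mathcal C}$. The corresponding lifts $\rho_1,\rho_2$ over $O'$ have the same character $\chi$, because character values lie in $K(\mu_m)$. We show that they are equivalent. For $\operatorname{End}_{kG}(V)=k$, this step is essentially in [D2, §4].

First, every $\varphi\in\operatorname{End}_{kG}(V)$ lifts to an endomorphism of $\rho_1$. To see this, choose a matrix $\Phi$ over $O'$ lifting $\varphi$. Over the dual numbers $O'[\varepsilon]$, put
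$$\rho'=(1+\varepsilon\Phi)\rho_1(1-\varepsilon\Phi).$$
This takes values in the subring $S=O'\oplus\varepsilon\mathfrak m_{O'}$. The deformation functor is representable and $S\to O'[\varepsilon]$ is injective, so $\rho'$ and $\rho_1$ are already equivalent over $S$. Write $\rho'=Q\rho_1Q^{-1}$ with $Q\in1+M_n(\mathfrak m_S)$. Then $Q^{-1}(1+\varepsilon\Phi)$ centralizes $\rho_1$. Its $\varepsilon$-coefficient is the required lift of $\varphi$.

It follows that $\langle\chi,\chi\rangle\ge\dim\operatorname{End}_{kG}(V)$. Now $\operatorname{Hom}_{OG}(\rho_1,\rho_2)$ is a saturated submodule of $M_n(O)$ of rank $\langle\chi,\chi\rangle$. Its reduction modulo $\pi$ is therefore all of $\operatorname{End}_G(V\otimes O/\pi)$.

Lifting the identity gives an intertwiner in $1+\pi M_n(O)=1+M_n(\mathfrak m_{O'})$. So $\rho_1$ and $\rho_2$ are equivalent, and universality gives $\alpha=\sigma\alpha$. ∎

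### Proof of the Corollary

Part 1 follows from Theorem B.

For part 2, suppose $W[p^{1/r}]\in\mathfrak Q$. By Theorem C, $\mathbb Q_p(p^{1/r})$ is abelian over $\mathbb Q_p$. For each $s\mid r$, the totally ramified extension $\mathbb Q_p(p^{1/s})$ of degree $s$ is then Galois, so it contains $\mu_s$. Hence the prime-to-$p$ part of $r$ divides $p-1$.

For odd $p$, the case $s=p$ is impossible, since $[\mathbb Q_p(\mu_p):\mathbb Q_p]=p-1$. For $p=2$, the case $s=4$ is impossible, since $2$ is not a square in $\mathbb Q_2(i)$ and so $X^4-2$ is irreducible there.

For part 3, take a nonzero $\lambda\in t^2k[[t]]$ and put
$$R_\lambda=k[[t,x,y]]/\big(xy(x-y)(x-ty)(x-\lambda y)\big).$$
This is a variant of Whitney's cross-ratio example. It lies in $\mathfrak Q$, because $k[[t,x,y]]\in\mathfrak U$.

The sum of its five minimal primes is $\mathfrak p=(x,y)$. These primes define five lines in the plane $(\mathfrak p/\mathfrak p^2)\otimes k((t))$. An isomorphism $R_\mu\to R_\lambda$ induces an automorphism $\tau$ of $k[[t]]$ and a bijection between the two sets of lines. Given $\lambda$ and this bijection, cross-ratios determine $\tau(t)$ and $\tau(\mu)$, and hence determine $\tau$ and $\mu$.

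Each isomorphism class therefore contains at most $120$ of the rings $R_\lambda$. So $\mathfrak Q$ has uncountably many isomorphism classes, whereas $\mathfrak U$ has only countably many. ∎

## 4. Proof of Theorem D

Here $k$ is algebraically closed of characteristic $2$, and $z$ is the central involution of $G$. The valuation $v$ is normalized by $v(2)=1$. As in [Bl], families I, II and III consist respectively of $\mathrm{SL}_2(q)$ with $q\equiv1\pmod 4$, of $\mathrm{SL}_2(q)$ with $q\equiv3\pmod 4$, and of $\tilde A_7$.

### 4.1. Facts used

Let $\varphi_0,\varphi_1,\varphi_2$ be the Brauer characters of the principal block, numbered as the vertices of the quivers in [Bl]. Their degrees are $1,\frac{q-1}2,\frac{q-1}2$ in families I and II, and $1,14,20$ in family III. Choose corresponding orthogonal primitive idempotents $e_j\in WG$.

The module $V$ has simple top, belonging to $e=e_1$, $e_0$, $e_2$ in families I, II, III respectively. Put $P=WGe$ and $E=eWGe$. Lift each arrow of the quiver to the appropriate $e_jWGe_i$, and define $x,y\in E$ in the three families by
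$$(x,y)=(\gamma\beta,\ \gamma\eta\delta\beta),\qquad(\lambda\kappa,\ \gamma\beta),\qquad(\delta\eta,\ \delta\beta\gamma\eta).$$
The proof of [Bl, Theorem 1], with its explicit matrices and relations, gives the following.

**(B1)** $\underline{\operatorname{End}}_{kG}(V)=k$, $\operatorname{Ext}^2_{kG}(V,V)=k$, and $R(G,V)=W[[t]]/(2f_V)$.

**(B2)** The universal deformation $L$ over $k[[t]]$ is given by matrices over $k[t]$. It is generated by a vector $b$ such that $b,xb$ is a basis of $eL$ and $yb=t\,xb$. The same holds after any specialization of $t$. In $V$, the vector $xb$ lies in the socle.

**(B3)** In family I, $E/2E$ is generated by $x$ and $y$, which satisfy $yx=0$ and $x^2=y^{2^{d-1}}$ there.

We also use the known characters and decomposition matrices of these blocks [Bo, Chapters 5 and 9], [Er], [Bl2], [At]. The character of $P$ is multiplicity free. Its constituents are listed below by their Brauer reductions.

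| Family | $z$ acts as $+1$ | $z$ acts as $-1$ | Brauer character of $V$ |
|---|---|---|---|
| I | $A=\varphi_0+\varphi_1$; $\mathrm{St}=\varphi_0+\varphi_1+\varphi_2$; $\chi_\zeta$ with $\zeta$ of order $<2^d$ | $C=\varphi_1$; $\chi_\zeta$ with $\zeta$ of order $2^d$ | $2\varphi_0+2\varphi_1+\varphi_2$ |
| II | $\varphi_0$; $\varphi_0+\varphi_1+\varphi_2$ | $\varphi_0+\varphi_1$; $\varphi_0+\varphi_2$ | $2\varphi_0+\varphi_1+\varphi_2$ |
| III | $\varphi_0+\varphi_2$; $\varphi_0+\varphi_1+\varphi_2$ | $\varphi_2$; $2\varphi_0+\varphi_1+\varphi_2$ | $2\varphi_0+\varphi_1+2\varphi_2$ |

In family I, $\zeta\neq\pm1$ runs over the $2^d$-th roots of unity up to inversion. The principal series character $\chi_\zeta$ has reduction $2\varphi_0+\varphi_1+\varphi_2$ and character field $K(\zeta+\zeta^{-1})$. If $g$ is a fixed generator of $\mathbb F_q^\times$, the class sum of $\operatorname{diag}(g,g^{-1})$ acts as
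$$q(\zeta+\zeta^{-1})\ \text{ on }\chi_\zeta,\qquad -2q\ \text{ on }A.\tag{2}$$
All other characters in the table are $K$-valued, since their reductions distinguish them among the constituents of $P$.

Multiplicity one implies that the local ring $E$ is commutative. Each constituent $\chi$ gives a ring homomorphism $u\mapsto u_\chi=\chi(u)$ on $E$. We abbreviate $u_{\chi_\zeta}$ to $u_\zeta$, and write $i=\sqrt{-1}$.

The element $z$ acts nontrivially on $V$. Otherwise the transfer map on $\operatorname{End}_k(V)$ would vanish, giving $\operatorname{End}_{kG}(V)=\underline{\operatorname{End}}_{kG}(V)=k$. But $b\mapsto xb$ is a nonzero nilpotent endomorphism, by (B2). Hence $b,zb$ is a basis of $eV$, and
$$eU\text{ is free of rank one over }S[\langle z\rangle]\text{ for every lift }U\text{ of }V\text{ over }S.\tag{3}$$

### 4.2. There are no lifts to characteristic zero

First consider family I with $d\geq 3$. Since $e_0$ kills $C$ and $e_2$ kills $A$, we have $x_C=y_C=y_A=0$.

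By (B2) and (B3), $E/(2,y)\cong eV$. So $E=W[y,z]$, by (3) and Nakayama's lemma. Now (2) gives $W[y_\zeta]=W[\zeta+\zeta^{-1}]$. If $\zeta$ has order at least $8$, this ring is ramified over $W$, so the non-unit $y_\zeta$ is a uniformizer. For $\zeta=i$, the element $z$ acts trivially on both $\chi_i$ and $A$, so (2) shows that $y_i-y_A$ divides $2q$. Thus
$$v(y_i)=1,\qquad v(y_\zeta)\le1\ \text{ for all }\zeta.\tag{4}$$

Now suppose, in any family, that $U$ is a lift of $V$ over the ring of integers $O$ of a finite extension of $K$. It is a quotient of $P\otimes O$. By (3), its character is the sum of one constituent with $z=+1$ and one with $z=-1$.

The dimension of $V$ is even, and so are the degrees of all constituents with $z=-1$. So the constituent with $z=+1$ has even degree. By the table, we are in family I with $d\ge3$, and $U$ has character $\chi_\zeta+C$.

The element $y$ acts on $eU$ as $c_0+c_1z$, with $c_0,c_1\in\mathfrak m_O$ because $y$ kills $eV$. Then $y_\zeta=y_\zeta-y_C=2c_1$, contradicting (4).

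So there is no such lift. By (B1) and Weierstrass preparation,
$$R(G,V)=(W/2^a)[[t]]\qquad\text{for some }a\ge1.$$
Let $U$ be the universal deformation. We choose $t$ so that $U/2U=L$.

### 4.3. A resolution at the generic point

Let $\mathcal O$ be the completion of $W[[t]]_{(2)}$. It is a discrete valuation ring with uniformizer $2$ and residue field $F=k((t))$. Put $V'=L\otimes F$.

**Lemma 4.** *There is an exact sequence $0\to P_{\mathcal O}\to P_{\mathcal O}\to U\otimes_{W[[t]]}\mathcal O\to0$.*

*Proof.* We first show that $\Omega^2V'\cong V'$. Specializing $t$ to $c\in\bar F$ in (B2) gives modules $V_c$ with simple top. They are pairwise non-isomorphic, since $y$ acts on $eV_c$ as $c$ times the nonzero operator $x$.

The algebra $\bar FG$ is symmetric, and it is tame because the Sylow $2$-subgroups are generalized quaternion [Er]. Over a tame algebra, all but finitely many indecomposables of a given dimension are isomorphic to their Auslander–Reiten translates [CB, Theorem D]. So $\Omega^2V_c\cong V_c$ outside a finite set of values $c$.

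This finite set is stable under $\operatorname{Aut}(\bar F/k)$, so it does not contain the transcendental element $t$. By the Noether–Deuring theorem, $\Omega^2V'\cong V'$. We obtain a nonsplit extension
$$0\to V'\to Q\to\Omega V'\to0\qquad\text{with }Q\text{ projective}.\tag{5}$$

Let $X$ be the kernel of the surjection $P\otimes W[[t]]\to U$. It is free over $W[[t]]$, since $U$ has projective dimension one over that ring. Reduction modulo $2$ gives
$$0\to L\to X/2X\to L_1\to0,\tag{6}$$
where $L_1=\ker(P\otimes k[[t]]\to L)$. The first map is induced by multiplication by $2^a$ on $P\otimes W[[t]]$.

The reduction of (6) modulo $t$ does not split. Indeed, put $X_0=X/tX=\ker(P\to U/tU)$. A splitting would give a surjection $X_0\to V$ whose kernel $X_1$ satisfies $X_0=X_1+2^aP$. The module $P/X_1$ would be killed by $2^{a+1}$, would have reduction $V$, and would satisfy $2^a(P/X_1)\cong V$. It would thus be a lift of $V$ over $W/2^{a+1}$. This is impossible, as $2^a=0$ in $R(G,V)$.

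Let $\mathcal M=\operatorname{Ext}^1_{k[[t]]G}(L_1,L)$. There is an injection
$$\mathcal M/t\mathcal M\hookrightarrow\operatorname{Ext}^1_{kG}(\Omega V,V)=\operatorname{Ext}^2_{kG}(V,V)=k.$$
So the class of (6) generates $\mathcal M$, and it spans $\mathcal M\otimes F=\operatorname{Ext}^1_{FG}(\Omega V',V')$. The class of (5) is a nonzero multiple of it. Hence $X\otimes F$ is projective.

By (6), $X\otimes F$ has the same composition factors as $P\otimes F$. Projective modules are determined by their Brauer characters, so the two are isomorphic. This isomorphism lifts to $X\otimes\mathcal O\cong P_{\mathcal O}$. ∎

### 4.4. Counting lengths

The injection in Lemma 4 is multiplication by a non-unit $\xi\in E_{\mathcal O}$. Put $v_\chi=v(\xi_\chi)$. This is positive and finite, and it is an integer when $\chi$ is $K$-valued.

Let $d_{\chi j}$ be the decomposition numbers. Taking the determinant of $\xi$ on $e_jP_{\mathcal O}$ gives
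$$\sum_\chi d_{\chi j}v_\chi=a\,[V:\varphi_j]\qquad(j=0,1,2).\tag{7}$$

Put $E_\pm=E_{\mathcal O}/(z\mp1)$. These rings are torsion free, being direct summands of $\mathcal OG/(z\mp1)$. By (3), $E_\pm/(\xi)=\mathcal O/2^a$. Nakayama's lemma and determinants give
$$E_\pm=\mathcal O[\xi],\qquad\sum_{\chi:\,z=+1}v_\chi=\sum_{\chi:\,z=-1}v_\chi=a.\tag{8}$$

**Families II and III, and family I with $d=2$.** There are exactly two constituents $\psi,\psi'$ with $z=-1$, and both are $K$-valued. We have $v_\psi=v_{\psi'}=a/2$. In family II, this follows from (8) by comparing (7) for $j=1$ and $j=2$. In the other cases, it follows from (8) by subtracting the sum for $z=+1$ from (7) for $j=0$. In particular $a/2\ge1$.

One of these two characters, say $\psi$, has degree with $2$-part $2^{d-1}$. This degree is $(q-1)/2$, $(q+1)/2$ or $20$ in families I, II, III. The central idempotent of $\psi$ in $KG/(z+1)$ is
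$$\frac{\psi(1)}{|G/\langle z\rangle|}\sum_{g\in G/\langle z\rangle}\psi(g^{-1})g,$$
so twice this idempotent is integral.

Thus $E_-=\mathcal O[\xi]$ contains an element with value $2$ at $\psi$ and value $0$ at $\psi'$. It follows that $\xi_\psi-\xi_{\psi'}$ divides $2$. Hence $a/2\le1$, and $a=2$.

**Family I with $d\ge3$.** For each $3\le j\le d$, there are $2^{j-2}$ characters $\chi_\zeta$ with $\zeta$ of order $2^j$. By (2) and (8), $\xi_\zeta$ generates $\mathcal O[\zeta+\zeta^{-1}]$, which is totally ramified of degree $2^{j-2}$. So $\xi_\zeta$ is a uniformizer, and the numbers $v_\zeta$ for this $j$ sum to $1$. Therefore
$$\Sigma:=\sum_\zeta v_\zeta=d-2+v_i.$$
Equations (7) and (8) now read
$$v_A+v_{\rm St}+2\Sigma=2a,\qquad v_C+v_A+v_{\rm St}+\Sigma=2a,\qquad v_{\rm St}+\Sigma=a,\qquad v_C+1=a.$$
They give $v_A=v_{\rm St}=1$ and $a=d-1+v_i$. Since $v_i\ge1$, we get $v_C=a-1\ge2$.

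It remains to show that $v_i=1$. By (B2), the ideal $(\xi)$ contains an element
$$\xi'=y-\tau x-s,\qquad\tau\in t+2\mathcal O,\quad s\in2\mathcal O.$$
By (B3), $E_{\mathcal O}/(2,\xi')$ is generated by $x$, and $tx^2=0$ there. So it has dimension at most $2$, which is the dimension of $E_{\mathcal O}/(2,\xi)$. Hence $\xi$ and $\xi'$ generate the same nonzero ideal modulo $2$. As $E_{\mathcal O}$ is local, they differ by a unit, and we may take $\xi=\xi'$.

Then $\xi_C=-s$, so $s\in4\mathcal O$. Since $x_i,y_i\in2W$, we obtain
$$\xi_i/2\equiv y_i/2-t\,(x_i/2)\pmod{2\mathcal O}.$$
The right side is nonzero in $k((t))$, because $y_i/2$ is a unit of $W$ by (4). Hence $v_i=1$ and $a=d$. ∎

## References

[At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.

[Bl] F. M. Bleher, *Large universal deformation rings*, arXiv:1204.3201.

[Bl2] F. M. Bleher, *Universal deformation rings and generalized quaternion defect groups*, arXiv:0909.1031.

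[BC] F. M. Bleher, T. Chinburg, *Universal deformation rings and cyclic blocks*, Math. Ann. 318 (2000), 805–836.

[BCdS] F. M. Bleher, T. Chinburg, B. de Smit, *Inverse problems for deformation rings*, Trans. Amer. Math. Soc. 365 (2013), 6149–6165.

[Bo] C. Bonnafé, *Representations of $\mathrm{SL}_2(\mathbb F_q)$*, Springer, 2011.

[CB] W. Crawley-Boevey, *On tame algebras and bocses*, Proc. London Math. Soc. (3) 56 (1988), 451–483.

[D1] K. Dorobisz, *The inverse problem for universal deformation rings and the special linear group*, Trans. Amer. Math. Soc. 368 (2016), 8597–8613.

[D2] K. Dorobisz, *A necessary condition for characteristic zero universal deformation rings of finite group representations*, arXiv:1407.3922.

[EM] T. Eardley, J. Manoharmayum, *The inverse deformation problem*, arXiv:1307.8356.

[Er] K. Erdmann, *Blocks of Tame Representation Type and Related Algebras*, Lecture Notes in Math. 1428, Springer, 1990.

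[HZ] B. Huisgen-Zimmermann, *The geometry of uniserial representations of finite dimensional algebras I*, J. Pure Appl. Algebra 127 (1998), 39–72.

[Io] A. Iorga, *Murphy's law for Galois deformation rings*, arXiv:2310.07105.

[La] M. Lara, *On the inverse problem for deformations of finite group representations*, arXiv:1910.12160.

[Ma] B. Mazur, *Deforming Galois representations*, in *Galois Groups over $\mathbb Q$*, Springer, 1989, 385–437.

[Va] R. Vakil, *Murphy's law in algebraic geometry: badly-behaved deformation spaces*, Invent. Math. 164 (2006), 569–590.
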